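\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\wto}{\rightharpoonup}

\title{Coupled Dirac systems on and slightly beyond\\ the critical hyperbola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gong and Lu found a nontrivial solution of $Du=g|v|^{q-1}v$, $Dv=f|u|^{p-1}u$ on a closed spin manifold, for positive continuous weights $f,g$, invertible $D$ and subcritical $p,q>1$. We treat the critical case. On every closed spin manifold of dimension at least two, and at every point of the critical hyperbola, generic weights give infinitely many solutions. Any prescribed finite number of solutions persists for slightly supercritical exponents. We also give an explicit existence criterion for smooth weights. For example, let $f=g=1$, let $p\ne q$ be critical exponents greater than $1$, and let the dimension be at least five. Then a least-energy solution exists whenever the scalar curvature is negative somewhere.
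\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian spin manifold of dimension $n\ge2$, with Dirac operator $D$ and $N=\ker D$. Let $\mathcal W$ be the Baire space of pairs $(f,g)$ of positive continuous functions on $M$, with the uniform topology. For $p,q>0$ we consider
\begin{equation}\label{S}
Du=g\,|v|^{q-1}v,\qquad Dv=f\,|u|^{p-1}u .
\end{equation}
A \emph{solution} is a nonzero distributional solution $(u,v)\in L^{p+1}\times L^{q+1}$. It is \emph{regular} if $u,v\in W^{1,r}$ for all $r<\infty$. Regular solutions are $C^1$ when $f,g$ are H\"older continuous, by Schauder theory. We call two solutions \emph{distinct} only if their functions $|v|$ differ, so that phase rotations are not counted. The pair $(p,q)$ is \emph{critical} if
\begin{equation}\label{crit}
\frac1{p+1}+\frac1{q+1}=\frac{n-1}{n}.
\end{equation}
It is \emph{subcritical} if the left side is larger, and \emph{supercritical} if it is smaller.

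\subsection*{Previous results}
Gong and Lu \cite[Theorem 1.1]{GL} obtained one solution when $N=0$ and $p,q>1$ are subcritical. Yang \cite{Y} treated other subcritical Hamiltonians. Yang and Li \cite{YL} found infinitely many solutions of a subcritical boundary value problem. For $g=1$, eliminating $v$ gives a quasilinear equation, for which Xian and Yang \cite{XY} found infinitely many solutions when $N=0$ and the growth is subcritical.

On the hyperbola \eqref{crit}, the literature I know concerns the conformally invariant point $p=q=\frac{n+1}{n-1}$. If also $f=g$, the ansatz $u=v$ gives a spinorial Yamabe equation. This is solvable under a strict inequality of Aubin type (Ammann \cite{Am}, Raulot \cite{Ra}) and for certain weights on spheres (see e.g.\ Isobe \cite{Is}). On $\R^n$ with $p=q$ and $f=g=1$, Seo \cite{Se} recently showed that least-energy solutions exist and classified them for $n\le4$. Some other special cases are classical: eigenspinors of constant length give explicit solutions, and for $q=1$, $g=1$ the Lichnerowicz formula makes Aubin's test functions \cite{Au} available. I know of no general existence theorem for \eqref{S} with critical or supercritical exponents.

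\subsection*{New results}
Throughout, primes on exponents denote H\"older conjugates, and
\[
a=\frac{q+1}{q},\qquad b=p+1,\qquad F=f^{1/(p+1)},\qquad G=g^{1/(q+1)} .
\]
Then $\frac1a-\frac1b=\frac{pq-1}{(p+1)(q+1)}$, and \eqref{crit} says that $\frac1a-\frac1b=\frac1n$. For $u\in W^{1,a}\setminus N$ put
\[
\|u\|=\|G^{-1}Du\|_a,\qquad [u]=\min_{h\in N}\|F(u+h)\|_b,\qquad Q(u)=[u]/\|u\| .
\]
For critical exponents, call a solution \emph{extremal} if $u$ maximizes $Q$. By \eqref{energy} below, it then has the least energy $E=\int f|u|^{p+1}$ among all solutions. Let $K$ be the best constant in $\|U\|_b\le K\|DU\|_a$ on $\R^n$, and set
\[
\kappa(x)=K\,F(x)G(x).
\]

\begin{thm}\label{A}
Let $M$ be any closed connected spin manifold of dimension $n\ge2$, and let $p,q>0$ be critical. Then all solutions of \eqref{S} are regular, and the following hold.
\begin{enumerate}
\item[(i)] For $(f,g)$ in an open dense subset of $\mathcal W$, there is an extremal solution.
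\item[(ii)] For each $k$ there is an open dense set $\mathcal O_k\subset\mathcal W$ with the following property. If $(f,g)\in\mathcal O_k$, there is $\sigma_0>0$ such that the system with exponents $(p+\sigma,q)$ has at least $k$ distinct regular solutions for every $\sigma\in[0,\sigma_0)$.
\item[(iii)] For $(f,g)$ in a residual subset of $\mathcal W$, there are infinitely many distinct solutions. In fact, for every $x\in M$ there are solutions $(u_j,v_j)$ such that both $f|u_j|^{p+1}$ and $g|v_j|^{q+1}$ converge as measures to $\kappa(x)^{-n}\delta_x$.
\end{enumerate}
\end{thm}

The second theorem applies to given weights. Let $\Delta=\operatorname{div}\nabla$, and for critical exponents let
\[
\tau=\frac{n-1}2-\frac nb=\frac{n+1}2-\frac na=\frac n2\Big(\frac1{q+1}-\frac1{p+1}\Big).
\]

\begin{thm}\label{B}
Let $n\ge4$ and let $p\ge q>\frac3{n-1}$ be critical. Assume that $N=0$ or $p<n/2$. Let $f,g$ be smooth, and suppose that at some global maximum point of $FG$,
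\begin{equation}\label{criterion}
\frac{n-2+2\tau a}{b-a}\,\Delta\log(FG)+2\tau\,\Delta\log G+(n-2)|\nabla\log G|^2>\frac{\tau^2}{n-1}\Scal .
\end{equation}
Then \eqref{S} has an extremal solution. The system with exponents $(p+\sigma,q)$ has a regular solution for all small $\sigma>0$.
\end{thm}

Critical exponents $p,q>1$ are smaller than $\frac{n+2}{n-2}$, which is less than $n/2$ for $n\ge5$. Since the two equations may be interchanged, we obtain the following.

\begin{cor}\label{C}
Let $p,q>1$ be critical. Assume that $n\ge5$, or that $n=4$ and $N=0$. Then \eqref{S} has a least-energy solution in each of these cases:
\begin{enumerate}
\item[(a)] $p\neq q$, $f=g=1$, and $\Scal<0$ at some point;
\item[(b)] $p=q$, $f$ is smooth and nonconstant, and $fg$ is constant.
\end{enumerate}
\end{cor}

The same setting also removes the hypotheses $N=0$ and $p,q>1$ from the subcritical theorem. This part uses only standard methods.

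\begin{thm}\label{Dsub}
Let $p,q>0$ be subcritical with $pq\ne1$. For every $(f,g)\in\mathcal W$, system \eqref{S} has infinitely many distinct regular solutions.
\end{thm}

Section~\ref{obstr} shows that existence for critical exponents can fail for particular weights. It also shows that on the round sphere, with $p>q$ and $f=g=1$, no extremal solution exists. For $f=g=1$ we do not settle existence for every metric.

Theorem~\ref{A} uses the presence of two weights. Replacing $(F,G)$ by $(e^\omega F,e^{-\omega}G)$ leaves the compactness threshold $\kappa$ unchanged. However, a suitable arbitrarily small $\omega$ raises $Q$ above that threshold near any chosen point. The difficulty in Theorem~\ref{B} is that the Euclidean extremals are unknown in general. We average over rotations, and we find the sign of the resulting coefficient by testing extremality against inversions.

The compactness arguments follow Aubin \cite{Au} and Lions \cite{Li}. Harmonic spinors play the role that constants play in the Neumann Lane--Emden system \cite{PST}. Density results in the spirit of Theorem~\ref{A}(ii) are known for the scalar curvature equation on spheres; see \cite{Nd}. Obtaining information on an unknown optimizer from conformal variations is in the spirit of \cite{FL}.

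\section{The variational setting}

In this section $(p,q)$ is critical or subcritical and $pq\ne1$. We write $\langle\cdot,\cdot\rangle$ for the real inner product of spinors. We use the elliptic estimate $\|u\|_{W^{1,r}}\le C(\|Du\|_r+\|u\|_1)$ for $1<r<\infty$, in which the last term can be dropped if $u\perp N$.

The space $X=W^{1,a}/N$ with the norm $\|\cdot\|$ is separable and uniformly convex, and its unit sphere $S$ is a $C^1$ manifold. To $u\in X$ we always associate
\begin{equation}\label{v}
v=G^{-a}|Du|^{a-2}Du,\qquad\text{so that}\quad Du=g|v|^{q-1}v,\quad g|v|^{q+1}=|G^{-1}Du|^a .
\end{equation}
If $(u,v)$ is a solution, then $f|u|^{p-1}u=Dv\perp N$, so $[u]=\|Fu\|_b$ by convexity. Integration by parts gives $\|u\|^a=[u]^b=E$. Hence
\begin{equation}\label{energy}
Q(u)=E^{\frac1b-\frac1a}.
\end{equation}

To reach supercritical exponents we use a truncation. Put $m_0=1$ and $\ell_0=1$. For $0<\sigma<1$ put
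\[
m_\sigma(t)=\min(t,1/\sigma)^\sigma\le \ell_\sigma:=\sigma^{-\sigma}.
\]
For $0\le\sigma<1$ define
\[
H_\sigma(t)=b\int_0^t m_\sigma(s)s^p\,ds,\qquad I_\sigma(u)=\int_M fH_\sigma(|u|),\qquad J_\sigma(u)=\min_{h\in N}I_\sigma(u+h).
\]
We have $t^b-1\le H_\sigma(t)\le2t^b$, and $I_\sigma$ is strictly convex and $C^1$ on $L^b$. So each class in $X$ has a unique minimizing representative, which we call \emph{balanced}. It depends continuously on the class, since $\dim N<\infty$. If $u$ is balanced, then $I_\sigma'(u)$ vanishes on $N$, and therefore
\[
I_\sigma'(u)\xi\le J_\sigma(u+\xi)-J_\sigma(u)\le I_\sigma(u+\xi)-I_\sigma(u).
\]
Thus $J_\sigma\in C^1(X)$, with $J_\sigma'(u)=I_\sigma'(u)$ for balanced $u$. A balanced critical point of $J_\sigma|_S$ satisfies
\begin{equation}\label{EL}
\lambda_\sigma(u)\,Dv=f\,m_\sigma(|u|)\,|u|^{p-1}u,\qquad \lambda_\sigma(u):=\int f\,m_\sigma(|u|)|u|^b>0 .
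\end{equation}
If $\sigma=0$, then $(t^qu,tv)$ solves \eqref{S}, where $t^{1-pq}=\lambda_0(u)$. If $\sigma>0$, $pq>1$ and $\|u\|_\infty\le1/\sigma$, the analogous rescaling solves the system with exponents $(p+\sigma,q)$.

Balanced representatives of points of $S$ are bounded in $W^{1,a}$, uniformly in $\sigma$. As $\sigma\to0$ we have $\ell_\sigma\to1$, and $m_\sigma\to1$ uniformly on $[t_0,\infty)$ for each $t_0>0$. Consequently
\begin{equation}\label{unif}
J_\sigma\to Q^b\quad\text{and}\quad\lambda_\sigma\to Q^b\quad\text{uniformly on }S .
\end{equation}

We shall consider sequences $u_j\in S$, with representatives bounded in $W^{1,a}$, such that
\begin{equation}\label{PS}
\lambda_j\int\langle v_j,D\xi\rangle=\int f\theta_j|u_j|^{p-1}\langle u_j,\xi\rangle+o(1)\|\xi\|_{W^{1,a}},
\qquad \lambda_j\to\lambda>0,\quad 0\le\theta_j\le\ell .
\end{equation}
Here the $\theta_j$ are measurable functions and $\ell$ is a constant. Palais--Smale sequences of $J_\sigma|_S$ at positive levels have subsequences of this form.

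\begin{lemma}\label{strong}
If \eqref{PS} holds and $u_j\to u$ in $L^b$, then $u_j\to u$ in $X$.
\end{lemma}
\begin{proof}
We have $u_j\wto u$ in $X$. Taking $\xi=u_j-u$ gives $1=\int\langle v_j,Du\rangle+o(1)\le\|u\|+o(1)$. Uniform convexity finishes the proof.
\end{proof}

\begin{lemma}\label{reg}
Let $u\in W^{1,a}$, and suppose that $v$ from \eqref{v} satisfies $|Dv|\le\Lambda|u|^p$. Then $u,v\in W^{1,r}$ for all $r<\infty$. For fixed $\Lambda$, the norm $\|u\|_\infty$ is bounded as long as $u$ stays in a compact subset of $L^b$.
\end{lemma}
\begin{proof}
First let $(p,q)$ be critical, and let $\zeta\ge0$ be a cutoff supported in a small ball. The elliptic estimate and H\"older's inequality give $\|\zeta u\|_b\le C\|D(\zeta u)\|_a$. Pairing $Dv$ with $\zeta^au$ gives
\[
\int\zeta^a|Du|^a\le C\int\zeta^a|u|^b+C\int(\zeta|Du|)^{a-1}|\nabla\zeta||u| .
\]
By the inequalities of Young and H\"older,
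\begin{equation}\label{cacc}
\|\zeta u\|_b^a\le C\|u\|_{L^b(\operatorname{supp}\zeta)}^{b-a}\|\zeta u\|_b^a+C\big\||\nabla\zeta|\,u\big\|_a^a .
\end{equation}
On all sufficiently small balls the first term on the right can be absorbed. This gives
\[
\Big(r^{-n}\int_{B_r}|u|^b\Big)^{1/b}\le C\Big(r^{-n}\int_{B_{2r}}|u|^a\Big)^{1/a}.
\]
By Gehring's lemma \cite[Chapter V]{Gi}, this reverse H\"older inequality implies $u\in L^{1/s_0}$ for some $0<s_0<1/b$, with an estimate. In the subcritical case we simply set $s_0=1/b$.

Suppose now that $u\in L^{1/s}$ with $0<s\le s_0$. Elliptic regularity and the Sobolev embedding give $v\in L^{1/(ps-1/n)}$, and then $u\in L^{1/\Psi(s)}$, where $\Psi(s)=pqs-\frac{q+1}n$. Here a nonpositive reciprocal exponent means membership in every $L^r$ with $r<\infty$. The elliptic estimates apply because $ps<1$ and $q(ps-\frac1n)\le\frac q{q+1}<1$. The affine function $s-\Psi(s)$ is positive at $0$ and at $s_0$, so it has a positive lower bound on $[0,s_0]$. After finitely many steps, $u$ and $v$ lie in every $L^r$, and hence in every $W^{1,r}$.

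On a compact subset of $L^b$ the functions $|u|^b$ are uniformly integrable, and $\int g|v|^{q+1}\le\Lambda\|u\|_b^b$. So all radii and constants above are uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dsub}]
The embedding $W^{1,a}\subset L^b$ is compact. By Lemma~\ref{strong}, the even bounded function $J_0|_S$ satisfies the Palais--Smale condition at positive levels. Let $c_k=\sup_A\min_AJ_0>0$, where $A$ runs over the compact symmetric subsets of $S$ of genus at least $k$. By Lusternik--Schnirelmann theory on $C^1$ manifolds \cite{Sz}, each $c_k$ is a critical value.

Fix a dense sequence in $X^*$. Every set of genus at least $k$ contains a point annihilated by the first $k-1$ of these functionals. Such points tend weakly to $0$ as $k\to\infty$, so $c_k\to0$. By \eqref{EL} and \eqref{energy} we obtain solutions with infinitely many different energies. They are regular by Lemma~\ref{reg}.
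\end{proof}

\section{Concentration and small perturbations of the weights}

From now on $(p,q)$ is critical. In particular $1<a<n$, $a<b$ and $pq>1$.

In normal coordinates $z$ at a point, and in the Bourguignon--Gauduchon trivialization, one has (see \cite{AGHM})
\begin{equation}\label{normal}
\begin{gathered}
d\mathrm{vol}=\big(1-\tfrac16\Ric(z,z)+O(|z|^3)\big)dz,\qquad
Du=D_0u+\mathcal Lu+O\big(|z|^3|\nabla u|+|z|^2|u|\big),\\
\mathcal Lu=\tfrac16\sum R_{ikjl}z^kz^l\,e_i\cdot\partial_ju-\tfrac14\Ric(z)\cdot u .
\end{gathered}
\end{equation}
Here $D_0$ is the Euclidean Dirac operator, $\Ric_{kl}=\sum_iR_{ikil}$, and the curvature is evaluated at the centre. For spinors on $\R^n$ we continue to write $D$ for $D_0$.

For a real function $\omega\in C_c^\infty(\R^n)$ let
\[
K_\omega=\sup_{0\ne U\in C_c^\infty}\frac{\|e^\omega U\|_b}{\|e^\omega DU\|_a}.
\]
This number is unchanged when $\omega$ is dilated.

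\begin{lemma}\label{gain}
For every $\delta>0$ there is $\omega\in C_c^\infty(\R^n)$ with $|\omega|\le\delta$ and $K_\omega>K$.
\end{lemma}
\begin{proof}
Since $b>a$, the power mean inequality gives $\vartheta:=(\cosh b\delta)^{1/b}(\cosh a\delta)^{-1/a}>1$. Choose $U\in C_c^\infty$ with $\vartheta\|U\|_b>K\|DU\|_a$. Since $n\ge2$, the ham sandwich theorem provides a hyperplane bisecting both measures $|U|^b\,dy$ and $|DU|^a\,dy$. Let $\omega_0$ equal $\delta$ on one side of it and $-\delta$ on the other. Then
\[
\frac{\|e^{\omega_0}U\|_b}{\|e^{\omega_0}DU\|_a}=\vartheta\,\frac{\|U\|_b}{\|DU\|_a}>K .
\]
Now approximate $\omega_0$ almost everywhere by functions in $C_c^\infty$ bounded by $\delta$.
\end{proof}

Fix $x_0\in M$ and $\omega\in C_c^\infty(\R^n)$. In normal coordinates at $x_0$, and for small $\eps>0$, define
\begin{equation}\label{pert}
F_\eps=e^{\omega(z/\eps)}F,\qquad G_\eps=e^{-\omega(z/\eps)}G,\qquad \kappa_\omega=K_\omega F(x_0)G(x_0).
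\end{equation}
Let $Q_\eps$ be the quotient for these weights. Taking $\omega=0$ gives the original weights.

For $0\ne U\in C_c^\infty$ put $u_\eps(z)=\eps^{-n/b}U(z/\eps)$. Then
\begin{equation}\label{test}
Q_\eps(u_\eps)\to F(x_0)G(x_0)\,\frac{\|e^\omega U\|_b}{\|e^\omega DU\|_a}\qquad(\eps\to0).
\end{equation}
If $N=0$, this follows from \eqref{normal} by scaling. In general the minimizing $h_\eps\in N$ are uniformly bounded. Restricting the integral to $\operatorname{supp}u_\eps$ then gives $\|F_\eps(u_\eps+h_\eps)\|_b\ge\|F_\eps u_\eps\|_b-C\eps^{n/b}$, so the limit is the same.

\begin{lemma}\label{cc}
Let $\eps_j\to0$ and $u_j\wto u$ in $W^{1,a}$. Suppose that $|F_{\eps_j}u_j|^b\wto\nu$ and $|G_{\eps_j}^{-1}Du_j|^a\wto\mu$ as measures. Write $\nu_x=\nu(\{x\})$ and $\mu_x=\mu(\{x\})$. Then
\[
\nu=|Fu|^b+\sum_x\nu_x\delta_x,\qquad \mu\ge|G^{-1}Du|^a+\sum_x\mu_x\delta_x .
\]
Moreover $\nu_x\le\kappa(x)^b\mu_x^{b/a}$ for $x\ne x_0$, and $\nu_{x_0}\le\kappa_\omega^b\,\mu_{x_0}^{b/a}$.
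\end{lemma}
\begin{proof}
The functions $|u_j|$ are bounded in $W^{1,a}$. By Lions' lemma \cite[Lemma I.1]{Li}, every limit of $|u_j|^b$ is $|u|^b$ plus an atomic measure. Outside any neighbourhood of $x_0$ we have $F_{\eps_j}=F$ for large $j$, so $\nu$ has the stated form. Next, $G_{\eps_j}^{-1}Du_j\wto G^{-1}Du$ in $L^a$. Hence $\mu\ge|G^{-1}Du|^a$, and the atoms may be added because they are singular to this measure.

For $\xi$ supported in $B_r(x)$, formula \eqref{normal} and the Calder\'on--Zygmund and Poincar\'e inequalities give $\|(D-D_0)\xi\|_a\le Cr^2\|D_0\xi\|_a$. Therefore, for small $r$ and large $j$,
\[
\|F_{\eps_j}\xi\|_b\le\big(\kappa(x)+o_r(1)\big)\|G_{\eps_j}^{-1}D\xi\|_a ,
\]
with $\kappa_\omega$ in place of $\kappa(x)$ when $x=x_0$. Apply this to $\xi=\zeta_ru_j$, where $0\le\zeta_r\le1$ is supported in $B_r(x)$, equals $1$ near $x$, and has $|\nabla\zeta_r|\le C/r$. Let $j\to\infty$ and then $r\to0$. The term containing $\nabla\zeta_r$ disappears because
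\begin{equation}\label{cut}
\lim_j\big\||\nabla\zeta_r|\,u_j\big\|_a=\big\||\nabla\zeta_r|\,u\big\|_a\le C\|u\|_{L^b(B_r(x))}\to0\qquad(r\to0).
\end{equation}
This gives the bounds on the atoms.
\end{proof}

\begin{lemma}\label{point}
Let $u_j\in S$ be balanced for $J_0$, and suppose that $|G^{-1}Du_j|^a\wto\delta_x$. Then $\limsup Q(u_j)\le\kappa(x)$, and every limit of the measures $|Fu_j|^b$ is a multiple of $\delta_x$.
\end{lemma}
\begin{proof}
Pass to a subsequence and apply Lemma~\ref{cc} with $\omega=0$. The weak limit $u$ lies in $N$. The condition $f|u_j|^{p-1}u_j\perp N$ passes to the limit by Rellich's theorem. Thus $\int f|u|^b=0$, and $\nu=\nu_x\delta_x$ with $\nu_x\le\kappa(x)^b$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

We construct local maximizers of $Q$. For $x_0\in M$ write $d=\operatorname{dist}(\cdot,x_0)$ and
\[
\Phi(u)=\Phi_{x_0}(u)=\frac{\int d\,|Du|^a}{\int|Du|^a}.
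\]
This function does not depend on the weights. Put $\Gamma=(\max G/\min G)^a$. For $u\in S$,
\begin{equation}\label{Gamma}
\Gamma^{-1}\Phi(u)\le\int d\,|G^{-1}Du|^a\le\Gamma\,\Phi(u).
\end{equation}
For $\eta>0$, we call $(x_0,\eta)$ a \emph{trap} for $(f,g)$, with \emph{level} $c=\sup\{Q(u):\Phi(u)\le\eta\}$, if
\begin{align}
&\sup\{Q(u):\Phi(u)=\eta\}<c,\tag{T1}\\
&\kappa_*:=\max_{x\in M}\ \kappa(x)\min\{1,\Gamma\eta/d(x)\}^{1/n}<c.\tag{T2}
\end{align}
Here $\sup\emptyset=0$, and the minimum equals $1$ at $x_0$. In particular $c>\kappa(x_0)$.

The quantities in (T1) and (T2) depend continuously on $(f,g)\in\mathcal W$. So having a given trap is an open condition. If $\eta>\operatorname{diam}M$, then $(x_0,\eta)$ is a trap exactly when
\begin{equation}\label{aubin}
\sup Q>\max\kappa .
\end{equation}

\begin{prop}\label{solve}
Let $(x_0,\eta)$ be a trap with level $c$. For all sufficiently small $\sigma\ge0$, the system with exponents $(p+\sigma,q)$ has a regular solution with $\Phi(u)<\eta$. For $\sigma=0$ this solution satisfies $Q(u)=c$.
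\end{prop}
\begin{proof}
Let $\Omega=\{u\in S:\Phi(u)\le\eta\}$, a closed subset of $X$.

\emph{Step 1. If $u_j\in\Omega$ satisfies \eqref{PS} with $\lambda>\ell\kappa_*^b$, then a subsequence converges in $L^b$ and in $X$.}
Apply Lemma~\ref{cc} with $\omega=0$ to a subsequence. By \eqref{Gamma}, $\mu_x\le\min\{1,\Gamma\eta/d(x)\}$. Since $b/a=1+b/n$, it follows that $\nu_x\le\kappa_*^b\mu_x$. Testing \eqref{PS} with $\xi=\zeta_ru_j$ and using \eqref{cut} gives $\lambda\mu_x\le\ell\nu_x$. Hence $\mu_x=\nu_x=0$ for every $x$. So $\|Fu_j\|_b\to\|Fu\|_b$, and $u_j\to u$ in $L^b$. Lemma~\ref{strong} gives convergence in $X$.

\emph{Step 2. The truncated problem.}
Fix a small $\sigma\ge0$. Ekeland's principle gives a maximizing sequence $u_j\in\Omega$ for $J_\sigma$ such that
\[
J_\sigma(w)\le J_\sigma(u_j)+\|w-u_j\|/j\qquad\text{for all }w\in\Omega .
\]
By (T1) and \eqref{unif}, the supremum of $J_\sigma$ over $S\cap\{\Phi=\eta\}$ is less than $\sup_\Omega J_\sigma$. Hence $\Phi(u_j)<\eta$ for large $j$. We may therefore take $w=(u_j+t\xi)/\|u_j+t\xi\|$ and let $t\to0^{\pm}$. For the balanced representatives, and along a subsequence, this gives \eqref{PS} with $\theta_j=m_\sigma(|u_j|)$, $\ell=\ell_\sigma$ and $\lambda_j=\lambda_\sigma(u_j)$.

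By \eqref{unif}, $\lambda$ is close to $c^b$ when $\sigma$ is small. So $\lambda>\ell_\sigma\kappa_*^b$ by (T2). Step 1 now yields a maximizer $u_\sigma$ of $J_\sigma$ on $\Omega$. It has $\Phi(u_\sigma)<\eta$, so its balanced representative solves \eqref{EL}. Also $Q(u_0)=c$, and $\lambda_\sigma(u_\sigma)\to c^b$ as $\sigma\to0$.

\emph{Step 3. Removing the truncation.}
Each $u_\sigma$ is regular by Lemma~\ref{reg}. If $\sigma_j\to0$, then Step 1 applies to $u_{\sigma_j}$, with $\ell$ slightly larger than $1$. A subsequence converges in $L^b$, and it is bounded in $L^\infty$ by Lemma~\ref{reg}. Thus $\limsup_{\sigma\to0}\|u_\sigma\|_\infty<\infty$, and $\|u_\sigma\|_\infty\le1/\sigma$ for small $\sigma>0$. The rescaling described after \eqref{EL} gives the required solution, and it changes neither $\Phi$ nor $Q$.
\end{proof}

\begin{prop}\label{dense}
Let $x_0\in M$ and $\eta_0>0$. The set $\mathcal O(x_0,\eta_0)$ of weights having a trap $(x_0,\eta)$ with $\eta<\eta_0$ is open and dense in $\mathcal W$. Every pair of weights can be approximated by members of this set of the form \eqref{pert}, which have the same function $\kappa$.
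\end{prop}
\begin{proof}
Openness was noted above. Fix $(f,g)$ and $\delta>0$, and take $\omega$ from Lemma~\ref{gain}. It suffices to show that the weights \eqref{pert} have a trap $(x_0,\eta)$ with $\eta<\eta_0$ when $\eps$ is small. Their constants $\Gamma$ are at most $\bar\Gamma=e^{2a\delta}\Gamma$.

Fix $\bar\kappa$ with $\kappa(x_0)<\bar\kappa<\kappa_\omega$. We claim that for small $\eta>0$ the unperturbed weights satisfy
\begin{align}
&\kappa(x)\min\{1,\bar\Gamma\eta/d(x)\}^{1/n}\le\bar\kappa\quad\text{for all }x\in M,\label{c1}\\
&[u]^b\le\bar\kappa^b\|u\|^a\quad\text{whenever }\|u\|\le1\text{ and }\textstyle\int d\,|G^{-1}Du|^a\le\bar\Gamma\eta.\label{c2}
\end{align}
The first statement follows from the continuity of $\kappa$. Suppose the second fails for spinors $u_j$ and numbers $\eta_j\to0$. Since $[u_j]\le C\|u_j\|$ and $b>a$, the norms $\|u_j\|$ stay away from $0$. Lemma~\ref{point} then applies to $u_j/\|u_j\|$ and gives $\limsup Q(u_j)\le\kappa(x_0)$. But $Q(u_j)^b>\bar\kappa^b\|u_j\|^{a-b}\ge\bar\kappa^b$, a contradiction. Fix $\eta<\eta_0$ for which \eqref{c1} and \eqref{c2} hold.

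Let $c_\eps=\sup\{Q_\eps(u):\Phi(u)\le\eta\}$. By \eqref{test}, $\liminf_{\eps\to0}c_\eps\ge\kappa_\omega$. Together with \eqref{c1}, this gives (T2) for small $\eps$.

Suppose that (T1) fails along a sequence $\eps_j\to0$. Then there are $u_j$ with
\[
\Phi(u_j)=\eta,\qquad\|G_{\eps_j}^{-1}Du_j\|_a=1,\qquad\liminf Q_{\eps_j}(u_j)\ge\kappa_\omega .
\]
Choose bounded representatives and a weakly convergent subsequence. After adding one fixed element of $N$ to all $u_j$, we may assume that the weak limit satisfies $\|Fu\|_b=[u]$. Apply Lemma~\ref{cc} to a further subsequence. The measure $\mu$ has mass $1$, and by \eqref{Gamma}
\[
\bar\Gamma^{-1}\eta\le\int d(x)\,\mu(dx)\le\bar\Gamma\eta .
\]
The lower bound gives $\mu_{x_0}<1$. The upper bound, with \eqref{c1} and \eqref{c2}, gives $\nu_x\le\bar\kappa^b\mu_x$ for $x\ne x_0$ and $[u]^b\le\bar\kappa^b\|u\|^a$. Therefore
\[
\limsup Q_{\eps_j}(u_j)^b\le\nu(M)=[u]^b+\sum_x\nu_x\le\bar\kappa^b(1-\mu_{x_0})+\kappa_\omega^b\,\mu_{x_0}<\kappa_\omega^b .
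\]
This contradiction proves (T1) for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Regularity is Lemma~\ref{reg}.

(i) Condition \eqref{aubin} is open. It is dense by Proposition~\ref{dense}, applied at a maximum point $x_0$ of $\kappa$, since the level of a trap exceeds $\kappa(x_0)$. Under \eqref{aubin}, Proposition~\ref{solve} with $\eta>\operatorname{diam}M$ gives an extremal solution.

(ii) Choose distinct points $x_1,\dots,x_k$, and let $2\eta_0$ be smaller than all their mutual distances. Put $\mathcal O_k=\bigcap_i\mathcal O(x_i,\eta_0)$. Proposition~\ref{solve} gives $k$ solutions, the $i$-th satisfying $\Phi_{x_i}(u)<\eta_0$. They are distinct, because $\Phi_{x_i}+\Phi_{x_j}\ge\operatorname{dist}(x_i,x_j)$ and each $\Phi_{x_i}(u)$ is determined by $|Du|=g|v|^q$.

(iii) Intersect the sets $\mathcal O(y,1/j)$ over all $j\ge1$ and all $y$ in a countable dense subset of $M$. Let $(f,g)$ lie in this residual set and let $x\in M$. There are traps $(y_j,\eta_j)$ with $y_j\to x$ and $\eta_j\to0$. The corresponding solutions satisfy $Q(u_j)>\kappa(y_j)$, and Lemma~\ref{point} applies to $u_j/\|u_j\|$. Hence $Q(u_j)\to\kappa(x)$, and both densities concentrate at $x$. By \eqref{energy}, their common mass is $Q(u_j)^{-n}$, which tends to $\kappa(x)^{-n}$.
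\end{proof}

\section{Proof of Theorem~\ref{B}}

Assume the hypotheses of Theorem~\ref{B}. By Proposition~\ref{solve}, it suffices to prove \eqref{aubin}.

\subsection*{Euclidean extremals}

\begin{lemma}\label{extremal}
The constant $K$ is attained in $\dot W^{1,a}(\R^n)=\{U\in L^b:\nabla U\in L^a\}$. Let $U$ be any extremal, and put $Z=|\nabla U|+|U|/|y|$. Then
\[
|y|^sU\in L^b\quad\text{and}\quad|y|^sZ\in L^a\qquad\text{for }0<s<s_*:=\min\{qn/b,\ n/a'\}.
\]
\end{lemma}
\begin{proof}
\emph{Existence.} This is Lions' argument. Take $U_j$ with $\|DU_j\|_a=1$ and $\|U_j\|_b\to K$. After translating and dilating,
\[
\sup_y\int_{B_1(y)}|U_j|^b=\int_{B_1(0)}|U_j|^b=\tfrac12\|U_j\|_b^b .
\]
Pass to a subsequence with weak limit $U$ and limit measures $\mu,\nu$. The proof of Lemma~\ref{cc} applies on $\R^n$. With cutoffs that vanish on $B_R$ and equal $1$ outside $B_{2R}$, it also gives $\nu_\infty\le K^b\mu_\infty^{b/a}$ for the masses escaping to infinity. Put $t=\|DU\|_a^a$. Summing over $x\in\R^n\cup\{\infty\}$, we get
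\[
K^b=\|U\|_b^b+\sum\nu_x\le K^b\Big(t^{b/a}+\sum\mu_x^{b/a}\Big),\qquad t+\sum\mu_x\le1 .
\]
As $b>a$, one of the numbers $t,\mu_x$ equals $1$ and the others vanish. The normalization gives $\nu_x\le K^b/2$ for every $x$, including $\infty$. Hence $t=1$ and $\|U\|_b=K$.

\emph{Decay.} Normalize $\|DU\|_a=1$ and put $V=|DU|^{a-2}DU\in L^{a'}$. Then
\begin{equation}\label{UV}
DU=|V|^{q-1}V,\qquad K^bDV=|U|^{p-1}U .
\end{equation}
By Liouville's theorem, $U$ and $V$ are the convolutions of $DU$ and $DV$ with the fundamental solution of $D$, which is $O(|y|^{1-n})$. We use the weighted estimates of Stein--Weiss \cite{SW} and Stein \cite{St}. For $1<r<n$, $\frac1{r^*}=\frac1r-\frac1n$ and $0\le s<n/r'$, they give
\begin{equation}\label{SW}
\big\||y|^sD^{-1}\xi\big\|_{r^*}+\big\||y|^s\nabla D^{-1}\xi\big\|_r\le C\big\||y|^s\xi\big\|_r .
\end{equation}

Let $T(R)=\int_{|y|>R}|U|^b$. Estimate \eqref{cacc} holds for $U$ and the cutoffs at infinity used above. For large $R$ it gives $T(2R)\le C\,(T(R)-T(2R))$. So $T$ decays at least like a negative power of $R$, and
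\[
s_U:=\sup\{s\ge0:|y|^sU\in L^b\}>0 .
\]

Let $0<s<\min\{pq\,s_U,\,s_*\}$. Then $|y|^{s/q}DV\in L^{b'}$. By \eqref{SW} with $r=b'$, we get $|y|^{s/q}V\in L^{a'}$, that is, $|y|^sDU\in L^a$. By \eqref{SW} with $r=a$, we get $|y|^sU\in L^b$ and $|y|^s\nabla U\in L^a$. Thus $s_U\ge\min\{pq\,s_U,s_*\}$. Since $pq>1$, this forces $s_U\ge s_*$, so the argument applies to every $s\in(0,s_*)$.

Finally, $|y|^{s-1}U\in L^a$ by H\"older's inequality. Indeed $|y|^{s-1}\in L^n(B_1)$, and $|y|^{s-\tilde s-1}\in L^n(\R^n\setminus B_1)$ for $s<\tilde s<s_*$.
\end{proof}

By \eqref{crit}, $as_*=\min\{(n-1)q-1,\ n/q\}$. This exceeds $2$, because $\frac3{n-1}<q\le\frac{n+1}{n-1}<\frac n2$. Fix $\gamma$ with
\[
2<\gamma<\min\{3,\,2a,\,as_*\},\qquad\text{and also }\gamma<n/p\ \text{ if }N\ne0 .
\]
Every extremal then satisfies
\begin{equation}\label{moments}
\int(1+|y|)^\gamma\big(|U|^b+|DU|^a\big)+\int\big(|y|^2+|y|^\gamma\big)Z^a<\infty .
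\end{equation}
Normalize $\|DU\|_a=1$, and consider the probability measures $\nu_U=K^{-b}|U|^bdy$ and $\mu_U=|DU|^ady$. Denote their barycentres by $y_\nu$ and $y_\mu$, and put
\[
\alpha=\int|y|^2\,d\nu_U,\qquad\beta=\int|y|^2\,d\mu_U .
\]

\subsection*{An expansion averaged over rotations}
Work in normal coordinates at a point $x_0$, and write $F=F(x_0)e^{\varphi}$ and $G=G(x_0)e^{-\psi}$. Derivatives of $\varphi$ and $\psi$ are evaluated at $x_0$. For $\Theta\in\mathrm{Spin}(n)$, the rotated spinor $U_\Theta(y)=\Theta\cdot U(\Theta^{-1}y)$ is again an extremal. Fix a cutoff $\zeta$ equal to $1$ on a small ball $B_r$ and supported in $B_{2r}$. Put
\[
u_\eps(z)=\zeta(z)\,\eps^{-n/b}\,U_\Theta(z/\eps).
\]

\begin{lemma}\label{expand}
As $\eps\to0$,
\begin{equation}\label{exp}
\log\frac{\|Fu_\eps\|_b}{\|G^{-1}Du_\eps\|_a}=\log\kappa(x_0)+\eps T_1(\Theta)+\eps^2T_2(\Theta)+O(\eps^\gamma),
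\end{equation}
where $T_1(\Theta)=\nabla\varphi\cdot\Theta y_\nu-\nabla\psi\cdot\Theta y_\mu$. If $y_\nu=y_\mu=0$ and $\Scal(x_0)=0$, then the Haar mean $\overline T_2$ of $T_2$ satisfies
\begin{equation}\label{mean}
2n\,\overline T_2=\alpha\big(\Delta\varphi+b|\nabla\varphi|^2\big)-\beta\big(\Delta\psi+a|\nabla\psi|^2\big).
\end{equation}
On $M$, the function $\log Q(u_\eps)$ has the same expansion \eqref{exp}.
\end{lemma}
\begin{proof}
Write $U,V,Z$ for the rotated objects, and put $z=\eps y$ and $t=\eps|y|$. For $t\le r$, formula \eqref{normal} gives
\[
\eps^{n/a}Du_\eps=DU+\eps^2\mathcal LU+O(t^3Z),\qquad|\eps^2\mathcal LU|\le Ct^2Z .
\]
For vectors $P$ and $Y$, the difference $|P+Y|^a-|P|^a-a|P|^{a-2}\langle P,Y\rangle$ is $O(|Y|^a)$ if $a\le2$. It is $O((|P|+|Y|)^{a-2}|Y|^2)$ if $a\ge2$. Hence the integrand of $G(x_0)^a\|G^{-1}Du_\eps\|_a^a$ with respect to $dy$ is
\begin{multline*}
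|DU|^a\Big(1+a\eps\,\nabla\psi\cdot y+\eps^2\Big[\frac a2\nabla^2\psi(y,y)+\frac{a^2}2(\nabla\psi\cdot y)^2-\frac16\Ric(y,y)\Big]\Big)\\
+a\eps^2\langle V,\mathcal LU\rangle+O(t^\gamma Z^a).
\end{multline*}
This formula remains true for $t\ge r$. There the true integrand is $O(Z^a)$ and each explicit term is $O(t^2Z^a)$. In the same way, the integrand of $F(x_0)^{-b}\|Fu_\eps\|_b^b$ is
\[
|U|^b\Big(1+b\eps\,\nabla\varphi\cdot y+\eps^2\Big[\frac b2\nabla^2\varphi(y,y)+\frac{b^2}2(\nabla\varphi\cdot y)^2-\frac16\Ric(y,y)\Big]+O(t^\gamma)\Big).
\]
Integrating with the help of \eqref{moments} and taking logarithms gives \eqref{exp}.

If the barycentres vanish, then
\[
T_2=\frac12\int\big(\nabla^2\varphi(y,y)+b(\nabla\varphi\cdot y)^2\big)d\nu_{U_\Theta}-\frac12\int\big(\nabla^2\psi(y,y)+a(\nabla\psi\cdot y)^2\big)d\mu_{U_\Theta}+\mathcal C,
\]
where $\mathcal C$ collects the terms containing $\Ric$ and $\mathcal L$. It is linear in the curvature tensor at $x_0$. Rotating $U$ by $\Theta$ has the same effect on $\mathcal C$ as rotating that tensor by $\Theta^{-1}$. The rotational average of a curvature tensor has constant sectional curvature and the same scalar curvature. It therefore vanishes when $\Scal(x_0)=0$, and so does the mean of $\mathcal C$. Averaging the two remaining integrals gives \eqref{mean}.

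Finally suppose $N\neq0$. Since $b>2$, we have $|P+Y|^b\ge|P|^b+b|P|^{b-2}\langle P,Y\rangle+c|Y|^b$ for some $c>0$. Apply this with $P=u_\eps$ and $Y=h\in N$. All norms on $N$ are equivalent, so minimizing over $h$ gives
\[
0\le\|Fu_\eps\|_b^b-[u_\eps]^b\le C\Big(\int|u_\eps|^p\Big)^{b/p}\le C\Big(\int|z|^\gamma|u_\eps|^b\Big)\Big(\int_{B_{2r}}|z|^{-\gamma p}\Big)^{1/p}.
\]
This is $O(\eps^\gamma)$, by \eqref{moments} and $\gamma p<n$.
\end{proof}

\subsection*{Conformal changes and a moment inequality}
Multiply the metric by $e^{2w}$ and put $\hat u=e^{-(n-1)w/2}u$. Under the usual identification of spinor bundles, $\hat D\hat u=e^{-(n+1)w/2}Du$. By the definition of $\tau$, the norms $\|Fu\|_b$ and $\|G^{-1}Du\|_a$ are preserved if we set
\begin{equation}\label{conf}
\hat F=e^{\tau w}F,\qquad\hat G=e^{-\tau w}G .
\end{equation}
Harmonic spinors correspond to harmonic spinors. So $Q$ and $\kappa$ are preserved as well.

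\begin{lemma}\label{kelvin}
If $p>q$, every extremal satisfies $y_\nu=y_\mu$. After translating this point to the origin,
\[
\beta\ge(1+\rho)\,\alpha,\qquad\text{where }\ \rho=\frac{2\tau(b-a)}{n-2+2\tau a}>0 .
\]
\end{lemma}
\begin{proof}
Let $e\in\R^n$ be a unit vector. By inversion about $e$, the ball $B_{1/2}$ with the metric $|z-e|^{-4}dz^2$ is isometric to an open subset of $\R^n$. So \eqref{conf} gives
\begin{equation}\label{inv}
\big\||z-e|^{2\tau}u\big\|_b\le K\big\||z-e|^{2\tau}Du\big\|_a
\end{equation}
for $u$ supported in $B_{1/2}$. The expansion \eqref{exp} is local, and we apply it to the flat ball with $F=G^{-1}=|z-e|^{2\tau}$. Here $\varphi=\psi=2\tau\log|z-e|$, so $\nabla\varphi=-2\tau e$ and $\Delta\varphi=2\tau(n-2)$ at the origin.

By \eqref{inv}, $T_1(\Theta)=-2\tau e\cdot\Theta(y_\nu-y_\mu)\le0$ for all $\Theta$. Hence $y_\nu=y_\mu$. After the translation we have $T_1=0$, so \eqref{inv} gives $T_2\le0$. Now \eqref{mean} yields $\alpha(n-2+2\tau b)\le\beta(n-2+2\tau a)$, which is the claim.
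\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $x_0$ be a maximum point of $FG$ at which \eqref{criterion} holds. Choose a smooth function $w$ with $w(x_0)=0$ such that, at $x_0$,
\[
\nabla w=\begin{cases}\tau^{-1}\nabla\log G&\text{if }p>q,\\0&\text{if }p=q,\end{cases}
\qquad 2(n-1)\Delta w=\Scal-(n-1)(n-2)|\nabla w|^2 .
\]
Make the conformal change \eqref{conf}. The new scalar curvature vanishes at $x_0$. Let $\varphi,\psi$ refer to the new weights and metric. Since $x_0$ is a maximum of $FG$, we have $\nabla\varphi=\nabla\psi$ and $\Delta(\varphi-\psi)=\Delta\log(FG)\le0$. By Lemma~\ref{expand}, inequality \eqref{aubin} follows if some extremal has $T_1(\Theta)>0$ for some $\Theta$, or has $T_1\equiv0$ and $\overline T_2>0$.

\emph{Case $p>q$.} Here $\nabla\varphi=\nabla\psi=0$. In terms of the original metric and weights,
\[
-2\tau\Delta\psi=2\tau\Delta\log G+(n-2)|\nabla\log G|^2-\frac{\tau^2}{n-1}\Scal .
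\]
Thus \eqref{criterion} says that $\Delta(\varphi-\psi)-\rho\Delta\psi>0$. In particular $\Delta\psi<0$. Take an extremal centred as in Lemma~\ref{kelvin}. Then $T_1\equiv0$, and
\[
2n\overline T_2=\alpha\Delta(\varphi-\psi)-(\beta-\alpha)\Delta\psi\ge\alpha\big(\Delta(\varphi-\psi)-\rho\Delta\psi\big)>0 .
\]

\emph{Case $p=q$.} Here $\tau=0$, and \eqref{criterion} says that $\Delta(\varphi-\psi)+(b-a)|\nabla\psi|^2>0$. In particular $\nabla\psi\ne0$. If $y_\nu\ne y_\mu$, then $T_1(\Theta)>0$ for some $\Theta$. Otherwise translate both barycentres to the origin. Then $T_1\equiv0$, and
\[
2n\overline T_2=\alpha\big(\Delta(\varphi-\psi)+(b-a)|\nabla\psi|^2\big)+(\alpha-\beta)\big(\Delta\psi+a|\nabla\psi|^2\big).
\]
Since $a'=b$, equations \eqref{UV} give $\|V\|_b=1$ and $\|DV\|_a=1/K$. So $KV$ is also a normalized extremal, with the measures $\nu_U$ and $\mu_U$ interchanged. For one of these two extremals the last term is nonnegative, and then $\overline T_2>0$.
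\end{proof}

\section{Two obstructions on the round sphere}\label{obstr}

Part (a) below adapts the Kazdan--Warner type identity of \cite{AHO} to the system.

\begin{prop}
Let $M=\mathbb S^n\subset\R^{n+1}$ be the round sphere, and let $(p,q)$ be critical.
\begin{enumerate}
\item[(a)] If $p=q$ and $f=g=2+x_1$, then \eqref{S} has no solution.
\item[(b)] If $p>q$ and $f=g=1$, then $\sup Q=K$ and the supremum is not attained.
\end{enumerate}
\end{prop}
\begin{proof}
(a) A solution is $C^1$, by Lemma~\ref{reg} and Schauder theory. The flow $\phi_t$ of $\nabla x_1$ is conformal. It acts on spinors by $u\mapsto u_t$, where $|u_t|^bd\mathrm{vol}=\phi_t^*(|u|^bd\mathrm{vol})$, and this action preserves $\int\langle Du,v\rangle$. Thus
\[
0=\int\langle u_t-u,Dv_t\rangle+\int\langle Du,v_t-v\rangle .
\]
Divide by $t$, let $t\to0$ and use \eqref{S}. This gives
\[
0=\frac1b\frac d{dt}\Big|_{t=0}\int f\big(|u_t|^b+|v_t|^b\big)=-\frac1b\int|\nabla x_1|^2\big(|u|^b+|v|^b\big).
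\]
Hence $u=v=0$.

(b) Here $N=0$ and $\tau>0$. For $e\in\mathbb S^n$ put $\chi_e(x)=|x-e|^{2\tau}$. Stereographic projection from $e$ and \eqref{conf} give $\|\chi_eu\|_b\le K\|\chi_eDu\|_a$ for spinors vanishing near $e$. Such spinors are dense in $W^{1,a}$ because $a<n$, so the inequality holds for all $u\in W^{1,a}$.

Let $\|u\|_b=1$. The level sets of $\chi_e$ have measure zero, so Jensen's inequality is strict:
\[
\int\chi_e^a|u|^b<\|\chi_eu\|_b^a\le K^a\int\chi_e^a|Du|^a .
\]
The integral of $\chi_e(x)^a$ over $e\in\mathbb S^n$ does not depend on $x$. Integrating over $e$ therefore gives $1<K^a\|Du\|_a^a$, that is, $Q(u)<K$. On the other hand, $\sup Q\ge K$ by \eqref{test} with $\omega=0$.
\end{proof}

\end{document}
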